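\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\id{id}
\DeclareMathOperator\Proj{Proj}
\newcommand\m{\mathfrak{m}}
\newcommand\q{\mathfrak{q}}
\newcommand\OO{\mathcal{O}}
\newcommand\PP{\mathbb{P}}

\title{Cohen--Macaulay rings whose cohomology is annihilated by the maximal ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dao, Dey and Dutta showed that a Cohen--Macaulay local ring of minimal multiplicity is Ulrich split precisely when its maximal ideal annihilates the stable category of maximal Cohen--Macaulay modules. They classified these rings in dimension~1, and in dimension~2 over the complex numbers.

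We give the classification in every positive dimension and every characteristic, for rings with a canonical module and an infinite residue field. Minimal multiplicity turns out to follow from the annihilation condition. From dimension~3 on, the singular examples are the double points which are resolved by one blowup, and the cone over the Veronese surface. We deduce this from a more general result: the maximal ideal annihilates all sufficiently high Ext modules if and only if the ring has minimal multiplicity and its blowup is regular.
\end{abstract}

\tableofcontents

\section{Introduction}
By the theorem of Auslander, Buchsbaum and Serre, a local ring $(R,\m,k)$ is regular if and only if $\Ext^n_R(-,-)$ vanishes for some~$n$. For a singular ring one can ask instead which elements annihilate $\Ext^n_R(-,-)$ for $n\gg0$. They form the cohomology annihilator of Iyengar and Takahashi \cite{IT}. From this point of view the mildest singularities are those for which this ideal is all of~$\m$. For a Cohen--Macaulay ring of dimension~$d$ there are two natural versions of this condition:
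\begin{description}
\item[eventual annihilation (E)] there is an $n\geq1$ such that $\m\Ext^n_R(M,N)=0$ for all finitely generated $M$ and $N$;
\item[stable annihilation (S)] $\m\Ext^1_R(M,N)=0$ for all maximal Cohen--Macaulay $M$ and all finitely generated $N$.
\end{description}
The second condition implies the first, with $n=d+1$.

So far these conditions have been understood in low dimension. For a reduced complete curve the conductor is contained in the cohomology annihilator by a result of Wang \cite{Wang}, and Esentepe proved that the two agree in the Gorenstein case \cite{Esentepe}. The closest earlier work is that of Dao, Dey and Dutta \cite{DDD}, which builds on that of Kobayashi and Takahashi \cite{KT}. They call $R$ \emph{Ulrich split} if every short exact sequence of Ulrich modules splits. For a ring of minimal multiplicity with a canonical module they prove that this is equivalent to~(S) \cite[theorem~1.1]{DDD}. In dimension~1 they show that $R$ is Ulrich split if and only if its blowup is regular. For complete rings of minimal multiplicity and dimension~2 over~$\mathbb{C}$ they find the cyclic quotient singularities with at most two indecomposable Ulrich modules \cite[theorems~1.2 and~1.3]{DDD}. This leaves open the classification in dimension at least~3, and that in dimension~2 over other fields.

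In this paper we determine the rings satisfying either condition, in every dimension $d\geq1$. Write $Y$ for the blowup of $\operatorname{Spec}R$ in~$\m$, and $Z$ for its exceptional divisor. We prove in theorem~\ref{thm:eventual} that
\[
  \text{(E)}\quad\Longleftrightarrow\quad\text{$R$ has minimal multiplicity and $Y$ is regular,}
\]
and that one can then take $n=2d+1$. In theorem~\ref{thm:stable} we prove that a singular ring of this kind satisfies~(S) exactly in the cases listed in table~\ref{table:list}. For a singular complete ring of dimension $d\geq3$ over an algebraically closed field of characteristic not~2, this means that $R$ is a hypersurface of type $\mathrm{A}_1$ or $\mathrm{A}_2$, or the second Veronese subring of $k[[x,y,z]]$.

\begin{table}[ht]
\centering
\begin{tabular}{ccl}
\toprule
dimension & multiplicity & exceptional divisor\\
\midrule
$1$ & any & no condition\\
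any & $2$ & no condition\\
$2$ & any & isomorphic to a plane conic\\
$3$ & $4$ & the Veronese surface\\
\bottomrule
\end{tabular}
\caption{The singular rings with (E) which also satisfy (S)}
\label{table:list}
\end{table}

In section~\ref{sec:curves} we show that (E) forces minimal multiplicity. We restrict to a general curve section and take traces there. The main point is that the blowup of this curve is a direct summand of its own derived restriction. In section~\ref{sec:blowup} we translate syzygies into sheaves on~$Y$, and characterise~(E). In section~\ref{sec:stable} we show that (S) makes a certain line bundle of degree~2 on $Z$ ample, unless $R$ is Gorenstein. An intersection number then bounds the dimension, and the classification follows.

\paragraph{Conventions}
Throughout, $(R,\m,k)$ is a Cohen--Macaulay local ring of dimension $d\geq1$ and multiplicity~$e$, and $k$ is infinite. The ring need not be complete or contain a field. In section~\ref{sec:stable} we also assume that it has a canonical module~$\omega$. Modules are finitely generated, MCM stands for maximal Cohen--Macaulay, $\mu(M)$ is the minimal number of generators of~$M$, and $\Omega^iM$ is the $i$th syzygy in a minimal free resolution. The ring has \emph{minimal multiplicity} if $e=\mu(\m)-d+1$. We put
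\[
  Y=\Proj\bigoplus_{j\geq0}\m^j,\qquad Z=\Proj\gr R,\qquad \OO_Y(1)=\m\OO_Y=\OO_Y(-Z),
\]
where $\gr$ always refers to the $\m$-adic filtration.

\section{Curve sections}
\label{sec:curves}
The aim of this section is proposition~\ref{prop:minimal}. In section~\ref{sub:factor} we rephrase the annihilation of Ext in terms of factorisations. In section~\ref{sub:curve} we construct the module on which (E) will be tested, and the test is carried out in section~\ref{sub:minimal}.

\subsection{Annihilators and factorisations}
\label{sub:factor}
The following is standard.

\begin{lemma}
\label{lem:factor}
Let $y\in R$, and let $M$ be a module with minimal free resolution~$F_\bullet$.
\begin{enumerate}
\item If $y$ annihilates the class of $0\to\Omega M\to F_0\to M\to0$, then $y\cdot\id_M$ factors through a free module. If $y\cdot\id_M$ factors through a free module, then $y\Ext_R^i(M,-)=0$ for all $i\geq1$.
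\item If $y\Ext^n_R(M,\Omega^nM)=0$ for some $n\geq1$, then $y\cdot\id_M$ factors through a perfect complex in the derived category $\mathbf{D}(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a triangle $F_{<n}\to M\to\Omega^nM[n]$. If $y$ annihilates the second morphism, then $y\cdot\id_M$ lifts to $F_{<n}$. This gives (2), and for $n=1$ the first half of~(1). The second half holds because $\Ext^i_R(F,-)=0$ for $F$ free and $i\geq1$.
\end{proof}

\subsection{The blowup of a general curve section}
\label{sub:curve}
Put $c=d-1=\dim Z$. Let $Z'\subset Z$ be the union of the non-Cohen--Macaulay locus and the components of dimension less than~$c$. It is closed, of dimension less than~$c$. As $k$ is infinite, we can choose $x_1,\dotsc,x_c\in\m$ whose classes in $\m/\m^2$ cut out a finite subset $\Sigma\subset Z\setminus Z'$, and then $t\in\m$ whose class vanishes nowhere on~$\Sigma$.

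The classes of $x_1,\dotsc,x_c,t$ form a homogeneous system of parameters for $\gr R$. So they are linearly independent in $\m/\m^2$, the ideal $\q=(x_1,\dotsc,x_c,t)$ is a reduction of~$\m$, and its generators form a regular sequence. We set
\[
  T=R/(x_1,\dotsc,x_c),\qquad B=R[\m/t],\qquad u_i=x_i/t,\qquad N=B/(u_1,\dotsc,u_c).
\]
Here $B$ is the coordinate ring of an affine chart of~$Y$, and $\m B=tB$.

\begin{lemma}
\label{lem:N}
The element $t$ is a nonzerodivisor on~$N$. We have $T\subset N\subset T_t$, and $N$ is a finitely generated $T$-module.
\end{lemma}

\begin{proof}
The $t$-torsion of $N$ is supported on~$\Sigma$. For $p\in\Sigma$ the ring $\OO_{Z,p}=\OO_{Y,p}/(t)$ is Cohen--Macaulay of dimension~$c$, and $u_1,\dotsc,u_c$ is a system of parameters in it. So $t,u_1,\dotsc,u_c$ is a regular sequence in the local ring $\OO_{Y,p}$. Permuting it gives the first claim. Hence $N$ embeds in $N_t=T_t$, with image $T[\m/t]$. This algebra is finite over $T$ because $tT$ is a reduction of~$\m T$.
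\end{proof}

The normal directions of the curve $\operatorname{Spec}N$ in $Y$ give self-extensions of~$N$. As extensions of $R$-modules they can be divided by~$t$. The relation between extensions of Ulrich modules and multiples of Ext classes which underlies this is studied in \cite{DDD2}.

\begin{lemma}
\label{lem:extensions}
For $1\leq i\leq c$ there is a class $\varepsilon_i\in\Ext^1_R(N,N)$ whose localisation at $t$ is the class of
\begin{equation}
\label{eq:normal}
  0\to T_t\xrightarrow{x_i}R_t/(x_1,\dotsc,x_i^2,\dotsc,x_c)\to T_t\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $N_i=B/(u_1,\dotsc,u_i^2,\dotsc,u_c)$. The sequence
\[
  0\to N\xrightarrow{u_i}N_i\to N\to0
\]
is exact, because injectivity can be checked after inverting~$t$ by lemma~\ref{lem:N}. By the same lemma it remains exact modulo~$t$.

Now $N_i/tN_i$ is a $k$-vector space, as $\m B=tB$. Choose a subspace which maps isomorphically onto $N/tN$, and let $E_i\subset N_i$ be its preimage. This is an $R$-submodule containing~$tN_i$. It surjects onto~$N$, and it meets $u_iN$ in $tu_iN=x_iN$. Let $\varepsilon_i$ be the class of
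\[
  0\to N\xrightarrow{x_i}E_i\to N\to0.
\]
Since $(E_i)_t=(N_i)_t$, it localises to \eqref{eq:normal}.
\end{proof}

Consider the $R$-linear triangulated functor
\[
  \Phi=\RHom_R(T,-)[c]\colon\mathbf{D}(R)\to\mathbf{D}(T).
\]
We have $\Phi(R)\cong T$, so $\Phi$ sends perfect complexes to perfect complexes. The next lemma is in the spirit of the weak liftings of Auslander, Ding and Solberg \cite{ADS}.

\begin{lemma}
\label{lem:summand}
The module $N$ is a direct summand of $\Phi(N)$ in $\mathbf{D}(T)$.
\end{lemma}

\begin{proof}
There is nothing to prove for $c=0$. The Koszul resolution of $T$ shows that $\Phi(N)$ has no cohomology in positive degrees, and that $\HH^0\Phi(N)=\Ext^c_R(T,N)\cong N$. So truncation gives a morphism $r\colon\Phi(N)\to N$. The functor $\RHom_R(T,-)$ is right adjoint to restriction of scalars, so the Yoneda product
\[
  \varepsilon=\varepsilon_1\dotsm\varepsilon_c\in\Ext^c_R(N,N)
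\]
corresponds to a morphism $s\colon N\to\Phi(N)$.

The endomorphism $rs$ of $N$ sends $1$ to the pullback of $\varepsilon$ along $T\to N$, viewed in $\Ext^c_R(T,N)\cong N$. We compute this element after inverting~$t$. The Koszul complex identifies $\Ext^\bullet_{R_t}(T_t,T_t)$ with the exterior algebra on the dual basis $x_1^*,\dotsc,x_c^*$ of the conormal module, and \eqref{eq:normal} represents $\pm x_i^*$. So $\varepsilon$ becomes $\pm x_1^*\wedge\dotsb\wedge x_c^*$, which means that $rs(1)=\pm1$. As $T\subset N\subset T_t$, it follows that $rs=\pm\id_N$.
\end{proof}

\subsection{Minimal multiplicity}
\label{sub:minimal}

\begin{lemma}
\label{lem:trace}
Let $y\in R$. If $y\cdot\id_N$ factors through a perfect complex in $\mathbf{D}(R)$, then $yN\subset T$.
\end{lemma}

\begin{proof}
Apply $\Phi$ and use lemma~\ref{lem:summand}. This shows that $y\cdot\id_N$ factors in $\mathbf{D}(T)$ through a bounded complex $C$ of finitely generated free $T$-modules. So for $g\in N$ we can write multiplication by $yg$ as a composition
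\[
  N\xrightarrow{\alpha}C\xrightarrow{\beta}N.
\]
The endomorphism $\alpha\beta$ of $C$ is represented by a chain map. Let $\tau\in T$ be the alternating sum of the traces of its components. Over $T_t$ both $C_t$ and $N_t=T_t$ are bounded complexes of free modules. The alternating trace is invariant under homotopy and under cyclic permutation, so in $T_t$ we have
\[
  \tau=\operatorname{tr}(\alpha\beta)=\operatorname{tr}(\beta\alpha)=yg.\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:minimal}
If $R$ satisfies (E), then it has minimal multiplicity.
\end{proposition}

\begin{proof}
By lemmas~\ref{lem:factor} and~\ref{lem:trace}, $tN=\m N$ is an ideal of~$T$. It does not contain~$1$, since otherwise $N=tN$, contradicting Nakayama's lemma. Hence $tN\subset\m T\subset\m N=tN$. It follows that $\m^2T=t\m N=t\m T$, so $\m^2\subset\q$. The multiplicity is the length of $R/\q$, which is therefore $1+\mu(\m)-d$.
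\end{proof}

\section{Syzygies as sheaves on the blowup}
\label{sec:blowup}
In sections~\ref{sub:strict} and~\ref{sub:regular} we assume that $R$ has minimal multiplicity. We first describe the sheaves on $Y$ attached to MCM modules, and then relate the regularity of $Y$ to~(E). The two halves of the argument are combined in section~\ref{sub:eventual}.

We keep the reduction $\q$ from section~\ref{sub:curve}. Minimal multiplicity gives $\m^2\subset\q$, and therefore $\m^2=\q\m$. An MCM module $M$ is \emph{Ulrich} if $\m M=\q M$, or equivalently if $\mu(M)$ equals its multiplicity \cite{BHU}. The generators of $\q$ define a polynomial subring $S\subset\gr R$ in $d$ variables, and a finite morphism
\[
  \pi\colon Z\to\PP^{d-1}_k.
\]
They also generate $\OO_Y(1)$. So $Y$ is covered by $d$ affine charts, and $\HH^i(Y,-)$ vanishes on coherent sheaves for $i\geq d$.

\subsection{Strict transforms}
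\label{sub:strict}
For a module $M$ we denote by $\widetilde{M}$ the coherent sheaf on $Y$ defined by $\bigoplus_j\m^jM$. It agrees with $M$ away from~$Z$, it has no subsheaf supported on~$Z$, and $\widetilde{M}|_Z$ is the sheaf defined by $\gr M$. A homomorphism $M\to M'$ with image in $\m M'$ induces a morphism $\widetilde{M}\to\widetilde{M'}(1)$.

The first part of the next lemma goes back to Sally \cite{Sally} for $M=R$, and the second part can be found in \cite{KT}.

\begin{lemma}
\label{lem:strict}
Let $M$ be MCM, with minimal free cover $F\to M$. Let $b$ be the length of $\m M/\q M$.
\begin{enumerate}
\item As a graded $S$-module, $\gr M\cong S^{\mu(M)}\oplus S(-1)^b$. In particular $\pi_*(\widetilde{M}|_Z)\cong\OO^{\mu(M)}\oplus\OO(-1)^b$.
\item The module $\Omega M$ is Ulrich.
\item There is an exact sequence
\begin{equation}
\label{eq:syzygy}
  0\to\widetilde{\Omega M}(-1)\to F\otimes\OO_Y\to\widetilde{M}\to0.
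\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\geq1$ we have
\[
  \m^jM=\q^{j-1}\m M\supset\q^jM\supset\q^j\m M=\m^{j+1}M.
\]
So $\gr M$ is generated over $S$ by $\mu(M)$ elements of degree~0 and $b$ elements of degree~1. Because $\q$ is generated by an $M$-regular sequence, the two subquotients in this chain have lengths $b\dim S_{j-1}$ and $\mu(M)\dim S_j$. So there are no relations, which proves~(1).

The module $\Omega M$ is MCM, and there is an exact sequence
\begin{equation}
\label{eq:artinian}
  0\to\Omega M/\q\Omega M\to\m F/\q F\to\m M/\q M\to0.
\end{equation}
The middle term is annihilated by~$\m$, which proves~(2).

For (3) consider the complex $0\to(\gr\Omega M)(-1)\to\gr F\to\gr M\to0$ of graded free $S$-modules. Modulo the variables of $S$ it becomes the isomorphism $F/\m F\to M/\m M$ in degree~0, and \eqref{eq:artinian} in degree~1. Hence it is exact.

Let $\mathcal{K}$ be the kernel of the surjection $F\otimes\OO_Y\to\widetilde{M}$. Since $\widetilde{M}$ has no subsheaf supported on~$Z$, the formation of this kernel commutes with restriction to~$Z$. So $\widetilde{\Omega M}(-1)\to\mathcal{K}$ is an isomorphism both after restriction to $Z$ and away from~$Z$. It is surjective by Nakayama's lemma. Its kernel is supported on~$Z$, hence zero.
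\end{proof}

Let $\mathcal{F}$ be a coherent sheaf on $Y$ with no subsheaf supported on~$Z$. Then the sequences
\begin{equation}
\label{eq:restriction}
  0\to\mathcal{F}(j+1)\to\mathcal{F}(j)\to\mathcal{F}(j)|_Z\to0
\end{equation}
are exact. They allow us to compute cohomology on~$Z$.

\begin{lemma}
\label{lem:cohomology}
Let $i>0$.
\begin{enumerate}
\item If $\HH^i(Z,\mathcal{F}(j)|_Z)=0$ for all $j\geq j_0$, then $\HH^i(Y,\mathcal{F}(j))=0$ for all $j\geq j_0$.
\item If $M$ is MCM, then $\HH^i(Y,\widetilde{M}(j))=0$ for $j\geq2-d$. Moreover $\HH^0(Y,\widetilde{M}(j))=\m^jM$ for $j\geq1$, and also for $j=0$ if $d\geq2$.
\item If $M$ is Ulrich, then $\HH^i(Y,\widetilde{M}(j))=0$ for $j\geq1-d$, and $\HH^0(Y,\widetilde{M}(j))=\m^jM$ for $j\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All statements hold for $j\gg0$ by Serre's theorems, and we use descending induction on $j$ in \eqref{eq:restriction}. This gives~(1) at once. For (2) and~(3), lemma~\ref{lem:strict} and the cohomology of $\PP^{d-1}$ show that $\HH^i(Z,\widetilde{M}(j)|_Z)=0$ and $\HH^0(Z,\widetilde{M}(j)|_Z)=\m^jM/\m^{j+1}M$ in the stated ranges.
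\end{proof}

We also need \eqref{eq:syzygy} for some modules which are not MCM. We say that $\mathcal{F}$ is \emph{$0$-regular} if $\HH^i(Y,\mathcal{F}(-i))=0$ for all $i>0$.

\begin{lemma}
\label{lem:regular}
Let $\mathcal{F}$ be $0$-regular, with no subsheaf supported on~$Z$, and let $M=\HH^0(Y,\mathcal{F})$. Then $\mathcal{F}\cong\widetilde{M}$, and \eqref{eq:syzygy} is exact for $M$ and for all its syzygies.
\end{lemma}

\begin{proof}
The Koszul complex on the generators of $\q$, viewed as sections of $\OO_Y(1)$, is exact. Tensoring it with the twists of $\mathcal{F}$ gives the usual conclusions of Castelnuovo--Mumford regularity \cite[\S1.8]{Lazarsfeld}: for $j\geq0$ the sheaf $\mathcal{F}(j)$ is $0$-regular, and $\HH^0(\mathcal{F}(j+1))=\q\HH^0(\mathcal{F}(j))$. So $\HH^0(\mathcal{F}(j))=\m^jM$ as a submodule of~$M$, and $\mathcal{F}\cong\widetilde{M}$.

Let $\mathcal{K}$ be the kernel of $F\otimes\OO_Y\to\mathcal{F}$, where $F\to M$ is a minimal free cover. This morphism is surjective on global sections and $\HH^1(\OO_Y)=0$, so $\HH^1(\mathcal{K})=0$. For $2\leq i\leq d-1$ both $\HH^{i-1}(\mathcal{F}(1-i))$ and $\HH^i(\OO_Y(1-i))$ vanish, so $\HH^i(\mathcal{K}(1-i))=0$. Hence $\mathcal{K}(1)$ is $0$-regular. Its module of global sections is $\ker(\m F\to\m M)=\Omega M$. So $\mathcal{K}(1)\cong\widetilde{\Omega M}$, and we can repeat the argument with $\mathcal{K}(1)$ in place of~$\mathcal{F}$.
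\end{proof}

\subsection{Regularity of the blowup}
\label{sub:regular}

\begin{lemma}
\label{lem:free}
If $\m\Ext^1_R(M,-)=0$, then $\widetilde{M}$ is locally free.
\end{lemma}

\begin{proof}
We can assume that $M$ has no free summand. For $y\in\m$ the map $y\cdot\id_M$ factors through a free module~$F$, and the image of $M\to F$ lies in~$\m F$. So multiplication by $y$ factors as
\begin{equation}
\label{eq:split}
  \widetilde{M}\to F\otimes\OO_Y(1)\to\widetilde{M}(1).
\end{equation}
This composition is an isomorphism on the open set where $y$ generates $\OO_Y(1)$. These open sets cover~$Y$.
\end{proof}

\begin{proposition}
\label{prop:necessary}
If $R$ has minimal multiplicity and satisfies (E), then $Y$ is regular.
\end{proposition}

\begin{proof}
Let $p\in Y$ be a closed point, with ideal sheaf $\mathcal{I}_p$. For $j\gg0$ we can apply lemma~\ref{lem:regular} to $\mathcal{I}_p(j)$. Let $M$ be its module of global sections. Then the stalk of $\widetilde{\Omega^nM}$ at $p$ is an $n$th syzygy of the maximal ideal of $\OO_{Y,p}$ in some free resolution. For $n\gg0$ it is free, by (E) and lemma~\ref{lem:free}. So $\OO_{Y,p}$ is regular.
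\end{proof}

\begin{proposition}
\label{prop:sufficient}
Assume that $R$ has minimal multiplicity and that $Y$ is regular.
\begin{enumerate}
\item If $M$ is MCM, then $\widetilde{M}$ is locally free.
\item If $M$ and $M'$ are Ulrich, then $\m\Ext^d_R(M,M')=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every closed point $p$ of $Y$ lies on~$Z$. Since $\pi_*(\widetilde{M}|_Z)$ is locally free, the stalk of $\widetilde{M}|_Z$ at $p$ is zero or has depth $d-1$. So $\widetilde{M}_p$ is MCM over the regular local ring $\OO_{Y,p}$, which proves~(1).

Let $F_\bullet$ be the minimal free resolution of~$M$. Splicing the sequences \eqref{eq:syzygy} gives a resolution of the vector bundle $\widetilde{M}$ with terms $F_i\otimes\OO_Y(-i)$. Applying $\mathcal{H}om(-,\widetilde{M'}(1-d))$ gives a complex
\[
  \mathcal{D}^i=F_i^\vee\otimes\widetilde{M'}(i+1-d),\qquad i\geq0,
\]
which is exact in positive degrees. So if $\mathcal{K}^i$ is the kernel of $\mathcal{D}^i\to\mathcal{D}^{i+1}$, we have exact sequences $0\to\mathcal{K}^i\to\mathcal{D}^i\to\mathcal{K}^{i+1}\to0$ for $i\geq0$. By lemma~\ref{lem:cohomology}(3) we have $\HH^a(\mathcal{D}^{d-1-a})=0$ for $1\leq a\leq d-1$. We obtain injections
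\[
  \HH^1(\mathcal{K}^{d-1})\hookrightarrow\HH^2(\mathcal{K}^{d-2})\hookrightarrow\dotsb\hookrightarrow\HH^d(\mathcal{K}^0)=0.
\]
Hence $\HH^0(\mathcal{D}^{d-1})\to\HH^0(\mathcal{K}^d)$ is surjective. Again by lemma~\ref{lem:cohomology}(3), the source is $\Hom_R(F_{d-1},M')$, and the target consists of the cocycles in $\Hom_R(F_d,\m M')$. So every cocycle $F_d\to M'$ becomes a coboundary after multiplication by an element of~$\m$.
\end{proof}

\subsection{The characterisation of eventual annihilation}
\label{sub:eventual}
We now drop the assumption on the multiplicity, and obtain our first main result.

\begin{theorem}
\label{thm:eventual}
Let $(R,\m,k)$ be a Cohen--Macaulay local ring of dimension $d\geq1$ with infinite residue field. The following are equivalent:
\begin{enumerate}
\item $\m\Ext^n_R(-,-)=0$ for some $n\geq1$;
\item $R$ has minimal multiplicity, and its blowup in $\m$ is regular;
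\item $\m\Ext^{2d+1}_R(-,-)=0$;
\item for every module $M$, the syzygy $\Omega^{2d}M$ is a direct summand of a finite direct sum of copies of $\Omega^dk$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{prop:minimal} and~\ref{prop:necessary} show that (1) implies~(2).

Assume (2), and let $M$ be any module. By lemma~\ref{lem:strict} the syzygies $\Omega^iM$ with $i\geq d+1$ are Ulrich. So by proposition~\ref{prop:sufficient} the ideal $\m$ annihilates
\[
  \Ext^d_R(\Omega^{d+1}M,\Omega^{2d+1}M)\cong\Ext^1_R(\Omega^{2d}M,\Omega^{2d+1}M).
\]
Now (3) follows from lemma~\ref{lem:factor}. Moreover, it is proved in \cite[\S3]{DDD} that an Ulrich module $U$ with $\m\Ext^1_R(U,\Omega U)=0$ is a direct summand of a finite direct sum of copies of $\Omega^dk$. Taking $U=\Omega^{2d}M$ gives~(4).

Finally, (4) implies (3) because $\m$ annihilates $\Ext^1_R(\Omega^dk,-)\cong\Ext^{d+1}_R(k,-)$, and (3) implies~(1).
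\end{proof}

\begin{example}
\label{ex:cones}
Let $R$ be the local ring at the vertex of the cone over a smooth arithmetically Cohen--Macaulay variety~$Z$. Then $Y$ is the total space of a line bundle on~$Z$, so it is regular. Hence $R$ satisfies (E) if and only if $Z$ is a variety of minimal degree.
\end{example}

\section{Maximal Cohen--Macaulay modules}
\label{sec:stable}
From now on $R$ has a canonical module~$\omega$. In section~\ref{sub:positivity} we deduce from (S) that $Z$ is a conic or a plane, as soon as $d\geq2$ and $e\geq3$. The second case is studied in section~\ref{sub:veronese}. The classification is completed in section~\ref{sub:classification}, and in section~\ref{sub:remarks} we comment on its hypotheses.

\subsection{Positivity on the exceptional divisor}
\label{sub:positivity}
In this subsection we assume that $R$ satisfies (S), that $d\geq2$, and that $e\geq3$. By theorem~\ref{thm:eventual} all results of section~\ref{sec:blowup} apply.

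The ring $R/\q$ has length $e$ and its maximal ideal has square zero. So its canonical module $\omega/\q\omega$ has length~$e$, needs $e-1$ generators, and has socle $\m\omega/\q\omega$. By proposition~\ref{prop:sufficient} we have line bundles
\[
  \mathcal{L}=\widetilde{\omega},\qquad\mathcal{P}=\mathcal{L}^{-1}(1)
\]
on~$Y$, and $\mathcal{L}$ is globally generated.

\begin{lemma}
\label{lem:generated}
The line bundle $\mathcal{P}$ is globally generated, and so is $\widetilde{M}\otimes\mathcal{L}^{-1}$ for every Ulrich module~$M$.
\end{lemma}

\begin{proof}
The module $\omega$ is indecomposable and not free. So \eqref{eq:split} for $\omega$ shows that at each point of $Y$ some morphism $\mathcal{L}\to\OO_Y(1)$ does not vanish. This is the first claim.

Let $M$ be Ulrich and let $y\in\m$. Multiplication by $y$ on the MCM module $\Hom_R(M,\omega)$ factors through a free module. Dualising, we see that $y\cdot\id_M$ factors as
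\[
  M\xrightarrow{\alpha}\omega^s\xrightarrow{\beta}M.
\]
As $M/\q M$ is a vector space, its image under $\alpha$ lies in the socle of $(\omega/\q\omega)^s$. Hence $\alpha(M)\subset\m\omega^s$, and multiplication by $y$ factors as $\widetilde{M}\to\mathcal{L}(1)^s\to\widetilde{M}(1)$. So the morphism $\mathcal{L}^s\to\widetilde{M}$ induced by $\beta$ is surjective wherever $y$ generates $\OO_Y(1)$. Letting $y$ vary proves the second claim.
\end{proof}

\begin{lemma}
\label{lem:ample}
The line bundle $\mathcal{P}|_Z$ is ample.
\end{lemma}

\begin{proof}
Take $M=\Omega\omega$. By \eqref{eq:syzygy} the bundle $\widetilde{M}(-1)$ is the kernel of a surjection $\OO_Y^{e-1}\to\mathcal{L}$. So it has rank $e-2$ and determinant $\mathcal{L}^{-1}$. It follows that
\[
  \det(\widetilde{M}\otimes\mathcal{L}^{-1})\cong\mathcal{L}^{-(e-1)}(e-2)\cong\mathcal{P}^{e-1}(-1).
\]
This is globally generated by lemma~\ref{lem:generated}, and $\OO_Z(1)$ is ample.
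\end{proof}

\begin{proposition}
\label{prop:divisor}
One of the following holds:
\begin{enumerate}
\item $d=2$ and $Z$ is isomorphic to a conic in $\PP^2_k$;
\item $d=3$ and $Z\cong\PP^2_k$, with $\mathcal{L}|_Z\cong\OO_{\PP^2}(1)$ and $\OO_Z(1)\cong\OO_{\PP^2}(2)$. In particular $e=4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c=d-1$, and write $H,L,P$ for the classes of $\OO_Y(1),\mathcal{L},\mathcal{P}$ on~$Z$, so that $H=P+L$. By lemma~\ref{lem:strict} we have
\[
  \pi_*\OO_Z\cong\OO\oplus\OO(-1)^{e-1},\qquad\pi_*(\mathcal{L}|_Z)\cong\OO^{e-1}\oplus\OO(-1).
\]
So $Z$ is Cohen--Macaulay of pure dimension~$c$, we have $H^c=e$, and
\[
  \chi(\mathcal{L}(j)|_Z)-\chi(\OO_Z(j))=(e-2)\binom{j+c-1}{c-1}.
\]
The leading coefficient gives $L\cdot H^{c-1}=e-2$. Therefore
\begin{equation}
\label{eq:two}
  2=P\cdot H^{c-1}=\sum_{i=0}^{c-1}\binom{c-1}{i}P^{c-i}\cdot L^i.
\end{equation}

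Suppose that $c=1$. Then $\mathcal{P}|_Z$ is ample and globally generated, of degree~2. Because $\HH^1(Z,\OO_Z)=0$, it is $0$-regular with respect to itself. So its section ring is generated in degree~1, and $\HH^1(Z,\mathcal{P}|_Z)=0$. Hence it is very ample, and its space of sections has dimension $\chi(\OO_Z)+2=3$. It embeds $Z$ in $\PP^2$ as a Cohen--Macaulay curve of degree~2, that is, as a conic.

Suppose that $c\geq2$. As $P$ is ample and $L$ is nef, all terms in \eqref{eq:two} are nonnegative integers, and $P^c\geq1$. For $a\gg0$ the class $aP-H$ is ample, so
\[
  a^{c-1}P^{c-1}\cdot L\geq H^{c-1}\cdot L=e-2>0.
\]
Thus the first two terms of \eqref{eq:two} add up to at least~$c$. We conclude that $c=2$ and $P^2=P\cdot L=1$.

Three general sections of $\mathcal{P}|_Z$ define a finite morphism $Z\to\PP^2$. It is flat because $Z$ is Cohen--Macaulay of pure dimension~2, and its degree is $P^2=1$. So it is an isomorphism. Under it $P$ is the class of a line, and so is $L$, because $P\cdot L=1$.
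\end{proof}

\subsection{Veronese rings}
\label{sub:veronese}

\begin{definition}
We say that $R$ is a \emph{Veronese ring} if it is the even part of a commutative $\mathbb{Z}/2\mathbb{Z}$-graded ring $A=R\oplus W$ which is regular local of dimension~3, and whose maximal ideal is generated by the odd part~$W$.
\end{definition}

In this situation $A$ has a regular system of parameters $a_1,a_2,a_3\in W$. These elements generate $W$ over~$R$, and $\m=W^2$. If $R$ is complete and contains a field, then $A=k[[a_1,a_2,a_3]]$ and $R$ is the subring of even power series.

\begin{lemma}
\label{lem:cover}
In case~(2) of proposition~\ref{prop:divisor}, $R$ is a Veronese ring.
\end{lemma}

\begin{proof}
The line bundle $\mathcal{L}^2(-1)$ is trivial on~$Z$. Line bundles on $\PP^2$ have no $\HH^1$, so lemma~\ref{lem:cohomology}(1) gives $\HH^1(Y,\mathcal{L}^2)=0$. Hence a trivialising section of $\mathcal{L}^2(-1)|_Z$ lifts to~$Y$. The lift vanishes at no closed point, so $\mathcal{L}^2\cong\OO_Y(1)$.

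The inclusion $\mathcal{L}^2\cong\OO_Y(1)\subset\OO_Y$ makes $\OO_Y\oplus\mathcal{L}$ into a sheaf of commutative algebras. By lemma~\ref{lem:cohomology}(2) its ring of global sections is $A=R\oplus\omega$, and the product of two odd elements lies in~$\m$. Modulo $\m^2$ this product is the surjection
\[
  \HH^0(\OO_{\PP^2}(1))\otimes\HH^0(\OO_{\PP^2}(1))\to\HH^0(\OO_{\PP^2}(2)).
\]
So the products of odd elements generate~$\m$. It follows that $A$ is local, and that its maximal ideal $\m\oplus\omega$ is generated by the $e-1=3$ generators of~$\omega$. Since $\dim A=3$, it is regular.
\end{proof}

For the converse we use the description of the MCM modules over the Veronese ring, which is due to Auslander and Reiten \cite{AR}. We include an argument which does not need a base field.

\begin{lemma}
\label{lem:veronese}
A Veronese ring satisfies (S).
\end{lemma}

\begin{proof}
Let $M$ be MCM, and consider the graded $A$-module $G=\Hom_R(A,M)$. Its even part is~$M$. It has depth at least~2, so it has a minimal graded free resolution $0\to F_1\to F_0\to G\to0$ over~$A$.

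The even part of $\HH^2_\m(G)$ is $\HH^2_\m(M)=0$. So $\HH^2_\m(G)$ is annihilated by~$W$, hence by the maximal ideal of~$A$. By local duality $\Ext^1_A(G,A)$ is a $k$-vector space. It is presented by $F_0^\vee\to F_1^\vee$. Up to shifts of the grading, this map is therefore a direct sum of copies of $(a_1,a_2,a_3)\colon A^3\to A$ and of $A\to0$. Dualising and using the Koszul complex, we find that $G$ is a direct sum of shifts of $A$ and of $\ker(A^3\to A)$.

So $M$ is a direct sum of copies of
\[
  R,\qquad W,\qquad\ker(R^3\to W),\qquad\ker(W^3\to\m).
\]
The last module has depth~2 and does not occur. For $w,w'\in W$, multiplication by $ww'$ on $W$ factors as $W\xrightarrow{w}R\xrightarrow{w'}W$. As $\m=W^2$, the ideal $\m$ annihilates $\Ext^i_R(W,-)$ for $i\geq1$. The same then holds for the syzygy $\ker(R^3\to W)$.
\end{proof}

\subsection{The classification}
\label{sub:classification}
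We can now prove our second main result. Regular rings satisfy (S) trivially, so we leave them out.

\begin{theorem}
\label{thm:stable}
Let $(R,\m,k)$ be a singular Cohen--Macaulay local ring of dimension $d\geq1$, with infinite residue field and a canonical module. Then $\m\Ext^1_R(M,-)=0$ for all MCM modules $M$ if and only if one of the following holds:
\begin{enumerate}
\item $d=1$, $R$ has minimal multiplicity, and its blowup is regular;
\item $R$ has multiplicity~2, and its blowup is regular;
\item $d=2$, $R$ has minimal multiplicity, its blowup is regular, and the exceptional divisor is isomorphic to a conic in $\PP^2_k$;
\item $d=3$ and $R$ is a Veronese ring.
\end{enumerate}
These are also exactly the singular Ulrich split rings of minimal multiplicity.
\end{theorem}

\begin{proof}
Assume (S). By theorem~\ref{thm:eventual} the ring has minimal multiplicity and $Y$ is regular. As $R$ is singular we have $e\geq2$. If $d=1$ or $e=2$ we are in case (1) or~(2). Otherwise proposition~\ref{prop:divisor} and lemma~\ref{lem:cover} give (3) or~(4).

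Conversely, case~(4) is lemma~\ref{lem:veronese}. In case~(2) the ring $R/\q$ has length~2, so $R$ is Gorenstein of minimal multiplicity. Up to free summands every MCM module is then a $2d$th syzygy, and (S) follows from theorem~\ref{thm:eventual}(3).

In cases (1) and~(3), let $M$ be MCM with minimal free cover~$F$, and put $M'=\Omega M$. By proposition~\ref{prop:sufficient} the sequence \eqref{eq:syzygy} consists of vector bundles. It is enough to show that
\begin{equation}
\label{eq:vanishing}
  \HH^1(Y,\widetilde{M}^\vee\otimes\widetilde{M'})=0.
\end{equation}
Indeed, for $y\in\m$ the morphism $y\colon\widetilde{M'}(-1)\to\widetilde{M'}$ then extends to $F\otimes\OO_Y$. Since $\HH^0(Y,\widetilde{M'})=M'$, we get a map $F\to M'$ which restricts to $y\cdot\id_{M'}$. So $y$ annihilates the class of $0\to M'\to F\to M\to0$, and lemma~\ref{lem:factor} applies.

In case~(1) the scheme $Y$ is affine, so \eqref{eq:vanishing} holds. In case~(3) the dualising sheaf $\omega_Z$ is the restriction of $\OO_{\PP^2}(-1)$. As $M'$ is Ulrich, we have $\HH^1(Z,\widetilde{M'}(-1)|_Z)=0$ by lemma~\ref{lem:strict}. So $\widetilde{M'}(-1)|_Z\otimes\omega_Z^{-1}$ is $0$-regular as a sheaf on $\PP^2$, and hence globally generated. In other words, $\widetilde{M'}|_Z$ is a quotient of a direct sum of copies of $\omega_Z(1)$, where twists still refer to $\OO_Y(1)$.

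Because $Z$ is a curve, $\HH^1(Z,(\widetilde{M}^\vee\otimes\widetilde{M'})(j)|_Z)$ is then a quotient of a direct sum of copies of
\[
  \HH^1\bigl(Z,\widetilde{M}^\vee|_Z\otimes\omega_Z(j+1)\bigr)\cong\HH^0\bigl(Z,\widetilde{M}(-j-1)|_Z\bigr)^\vee.
\]
This vanishes for $j\geq0$ by lemma~\ref{lem:strict}(1). Now \eqref{eq:vanishing} follows from lemma~\ref{lem:cohomology}(1).

For the last sentence, recall that (S) implies minimal multiplicity. For a ring of minimal multiplicity with a canonical module, (S) is equivalent to being Ulrich split by \cite[theorem~1.1]{DDD}.
\end{proof}

Over an algebraically closed field the answer can be written down in equations.

\begin{corollary}
\label{cor:equations}
Let $k$ be algebraically closed of characteristic not~2. Let $R$ be a singular complete Cohen--Macaulay local $k$-algebra with residue field $k$ and dimension $d\geq3$. Then $R$ satisfies (S), or equivalently is Ulrich split of minimal multiplicity, if and only if it is isomorphic to one of
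\begin{gather*}
  k[[z_0,\dotsc,z_d]]/(z_0^2+\dotsb+z_{d-1}^2+z_d^2),\\
  k[[z_0,\dotsc,z_d]]/(z_0^2+\dotsb+z_{d-1}^2+z_d^3),\\
  k[[x^2,y^2,z^2,xy,xz,yz]].
\end{gather*}
\end{corollary}

\begin{proof}
Only case~(2) of theorem~\ref{thm:stable} needs to be made explicit. Here $R$ is a hypersurface. By the splitting lemma its equation can be written as
\[
  z_0^2+\dotsb+z_{r-1}^2+g(z_r,\dotsc,z_d),
\]
where $r\geq1$ and $g$ has order at least~3. Let $g_3$ be the cubic part of~$g$.

The blowup is regular at the smooth points of the quadric~$Z$. Near a point with $z_0=\dotsb=z_{r-1}=0$, in a chart where $z_i=tw_i$, its equation is
\[
  w_0^2+\dotsb+w_{r-1}^2+t\,g_3(w_r,\dotsc,w_d)+t^2(\dotsb).
\]
So it is singular at such a point if and only if $g_3$ vanishes there. Hence $Y$ is regular if and only if $g_3$ has no zero in $\PP^{d-r}$. This means that $r=d+1$, or that $r=d$ and $g_3\neq0$. In the second case $g$ is a unit times $z_d^3$. We divide the equation by this unit and absorb its square root in the other variables.
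\end{proof}

\subsection{Final remarks}
\label{sub:remarks}

\paragraph{The two conditions are different}
Let $Z$ be a smooth rational normal scroll of dimension at least~2 and degree at least~3. The cone over $Z$ satisfies (E) by example~\ref{ex:cones}, and it does not satisfy (S) by proposition~\ref{prop:divisor}. So there are non-Gorenstein rings with (E) in every dimension $d\geq3$, whereas (S) forces a hypersurface from dimension~4 on.

\paragraph{Dimension zero}
The assumption $d\geq1$ cannot be dropped. The nonfree indecomposable modules over $k[t]/(t^3)$ are $k$ and $\Omega k$. So this ring satisfies (S), but it does not have minimal multiplicity.

\paragraph{Ulrich split rings of higher multiplicity}
We make no claim about Ulrich split rings which do not have minimal multiplicity. For them the property is no longer tied to~(S). It can even hold for lack of objects, as there are Cohen--Macaulay local rings without nonzero Ulrich modules \cite{IMW}.

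\end{document}
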